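\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\pr}{\mathsf p}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\OO}{\mathrm O}
\DeclareMathOperator{\im}{im}

\title{Regular Expanders with $\OO((\log N)^2)$ Distinct Eigenvalues}
\author{Claude}
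\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a degree $d\geq3$ and a lower bound for the girth. We construct explicit $d$-regular graphs on $N\to\infty$ vertices, with a spectral gap independent of $N$, which have two properties:
(i) The adjacency matrix has only $\OO((\log N)^2)$ distinct eigenvalues. Every connected graph of bounded degree has at least a constant times $\log N$.
(ii) Eigenvectors with supports of bounded size span all but an arbitrarily small fraction of the space, and the Schr\"odinger evolution from any vertex is localized for all times.
The graphs come from a family of bounded-degree expanders whose spectrum we compute in closed form, with multiplicities.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}

Let $\cG$ be a simple $d$-regular graph on $N$ vertices, with adjacency matrix $A=A(\cG)$ and eigenvalues $d=\lambda_1\geq\lambda_2\geq\cdots\geq\lambda_N$. A sequence of such graphs, with $d$ fixed and $N\to\infty$, is a family of \emph{expanders} if $d-\lambda_2$ stays bounded away from zero. The random walk on an expander mixes at an exponential rate. For this reason expanders serve as discrete models of chaotic systems, with $A$ in the role of the quantum Hamiltonian.

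The spectrum of a typical expander is by now well understood. Building on \cite{BHY}, Huang and Yau \cite{HY} showed that, for every $d\geq 3$, the eigenvalues of a random $d$-regular graph lie within $N^{-c}$ of the quantiles of the Kesten--McKay law, and that every unit eigenvector satisfies
\begin{equation}\label{e:deloc}
\|u\|_\infty\leq(\log N)^{C}/\sqrt N .
\end{equation}
An eigenspace of dimension $m$ contains a unit vector with an entry of size at least $\sqrt{m/N}$. So \eqref{e:deloc} forces at least $N/(\log N)^{2C}$ distinct eigenvalues. The local statistics are those of the Gaussian Orthogonal Ensemble, at the edge \cite{HMY} and in the bulk \cite{HHW,OAI}.

It is natural to ask how much of this is caused by expansion, and how much by randomness. For deterministic graphs with large tree-like neighborhoods, the Kesten--McKay law and delocalization are known on logarithmic scales \cite{AL,BL,DP,Gei}. In the other direction, expanders of large girth may have some localized eigenvectors \cite{AGS}, and their spectra may avoid any given energy in $[-d,d)$ \cite{Gap}. For the number of distinct eigenvalues, the general lower bound comes from the diameter. The matrices $I,A,\dots,A^{\operatorname{diam}\cG}$ of a connected graph are linearly independent, so
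\begin{equation}\label{e:diam}
\#\{\text{distinct eigenvalues of }\cG\}\geq\operatorname{diam}\cG+1\geq\log_dN .
\end{equation}

Several known families come close to \eqref{e:diam}, but none of them is a family of expanders of fixed degree. Distance-regular graphs have exactly $\operatorname{diam}\cG+1$ eigenvalues, but there are only finitely many of each degree $d\geq3$ \cite{BDKM}. Wenger graphs have very few eigenvalues \cite{CLL}, but their degree is unbounded. The de Bruijn graphs have fixed degree and $\OO((\log N)^2)$ eigenvalues \cite{DT}. They converge locally to a Cayley graph of a lamplighter group, which has pure point spectrum \cite{GZ,DS,BW,GLN}. This limit is amenable, and the spectral gap of the de Bruijn graphs is only of order $(\log N)^{-2}$. Lamplighter graphs over nonamenable graphs can also have pure point spectrum \cite{LNW}. There the eigenvalues are those of all finite percolation clusters, and the number of cluster shapes grows exponentially with their size.

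In this paper we show that expansion is compatible with a spectrum as degenerate as that of a de Bruijn graph. To our knowledge, these are also the first expanders of bounded degree whose entire spectrum is known explicitly. The proofs are elementary.

\subsection{Statements of main results: eigenvalues}

\begin{theorem}[Few eigenvalues]\label{t:main}
Fix $d\geq3$ and $g\geq3$. There are constants $\fc,\fC>0$ and simple $d$-regular graphs $\cG_1,\cG_2,\dots$ of girth at least $g$, whose numbers of vertices $N=N_h$ form a geometric progression of ratio $4$ or $9$, with the following properties.
\begin{enumerate}
\item[(i)] $\lambda_2(\cG_h)\leq d-\fc$.
\item[(ii)] $\cG_h$ has at most $\fC(\log N)^2$ distinct eigenvalues.
\item[(iii)] For each $0<\varepsilon<1$ there is a set of at most $\fC(\log(2/\varepsilon))^2$ real numbers, independent of $h$, which contains all but $\varepsilon N$ of the eigenvalues of $\cG_h$, counted with multiplicity.
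\end{enumerate}
The neighbors of a vertex of $\cG_h$ can be computed in time $\OO(\log N)$.
\end{theorem}

By (iii), every limit of the empirical eigenvalue distributions is purely atomic. When no condition is placed on the girth, the constants are modest: we obtain cubic graphs on $98\cdot4^h$ vertices with $\lambda_2<2.99$.

Theorem \ref{t:main} is derived from the following biregular graphs.

\begin{definition}[Shift graph]\label{d:shift}
Let $q$ be a prime power and $h\geq1$. Let $L_0,\dots,L_q$ be the lines through the origin in $W=\F_q^2$, and let $\pi_i$ be the projection onto $L_i$ along $L_{i+1}$, with indices modulo $q+1$. Put
\[
V_{\sB}=W^{\{0,1,\dots,h\}},\qquad V_{\sA}=W^{\{1/2,\,3/2,\dots,h-1/2\}},
\]
and define $M_i:V_\sB\to V_\sA$ by
\begin{equation}\label{e:Mi}
(M_iv)_k=\pi_iv_{k-1/2}+(1-\pi_i)v_{k+1/2}.
\end{equation}
Let $\cB$ be the incidence graph of the projective plane over $\F_q$. It has two sides $\sA,\sB$ of size $n=q^2+q+1$. Fix a proper coloring of its edges by $0,\dots,q$. The \emph{shift graph} $\cX=\cX_{q,h}$ has vertex set $(\sA\times V_\sA)\sqcup(\sB\times V_\sB)$. For every edge $ab$ of $\cB$, of color $i$, and every $v\in V_\sB$, the vertex $(b,v)$ is joined to $(a,M_iv)$.
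\end{definition}

The graph $\cX$ is bipartite, with degrees $q+1$ and $(q+1)q^2$. To describe its spectrum, define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{k+1}(z)=zU_k(z)-qU_{k-1}(z)$. Thus $U_k(2\sqrt q\cos\theta)=q^{k/2}\sin((k+1)\theta)/\sin\theta$. For $r\geq0$ set
\begin{equation}\label{e:Xi}
\Xi_r=(U_{r+1}-U_{r-1})\,U_r^{\,q}\prod_{k=1}^{r-1}U_k^{\,(q^2-1)q^{r-k-1}},
\end{equation}
and let
\begin{equation}\label{e:cw}
c_0=q^2-1,\qquad c_w=(q^2-1)(q-1)q^{2w-1}\quad(w\geq1).
\end{equation}

\begin{theorem}[Exact spectrum]\label{t:exact}
The adjacency matrix $A$ of $\cX_{q,h}$ satisfies
\begin{equation}\label{e:charpoly}
\det(z-A/q)=\big(z^2-(q+1)^2\big)\,(z^2-q)^{n-1}\prod_{r=0}^h\Xi_r(z)^{\,n\,c_{h-r}}.
\end{equation}
In particular, $A$ has at most $(h+1)^2+4$ distinct eigenvalues. Apart from the simple eigenvalues $\pm q(q+1)$, they all lie in $(-2q^{3/2},2q^{3/2})$.
\end{theorem}

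Explicitly, the nontrivial eigenvalues are $\pm q^{3/2}$ and the numbers $2q^{3/2}\cos\theta$, where $\theta\in(0,\pi)$ solves
\[
\sin((r+1)\theta)=0\qquad\text{or}\qquad q\sin((r+2)\theta)=\sin(r\theta)
\]
for some $0\leq r\leq h$. The Alon--Boppana bound for biregular graphs of these degrees \cite{FL} exceeds $q^{3/2}$, so the second eigenvalue of $\cX$ is within a factor $2$ of the best possible. For regular graphs we get the following.

\begin{corollary}\label{c:strong}
Let $q$ be a prime power and $d=(q+1)(q^3+q^2-1)$. There are arbitrarily large simple $d$-regular graphs with $\OO((\log N)^2)$ distinct eigenvalues and $\max\{\lambda_2,|\lambda_N|\}<4d^{3/4}$.
\end{corollary}

\begin{remark}
Let $\omega=\omega(N)$ tend to infinity arbitrarily slowly. Let $g\to\infty$ in Theorem \ref{t:main}, and take $h$ large enough in terms of $g$. This gives $d$-regular graphs with girth tending to infinity, with $\lambda_2\leq d-1/\omega$, and with at most $\omega(\log N)^2$ distinct eigenvalues. Their eigenvalue distributions converge to the Kesten--McKay law \cite{McK}. However, if $[-d,d]$ is cut into intervals of length $(\omega\log N)^{-2}$, only a fraction $\OO(1/\omega)$ of the intervals contain an eigenvalue.
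\end{remark}

Our results do not settle the corresponding question for Ramanujan graphs. The graphs above are not Ramanujan, and the constant $\fc$ in Theorem \ref{t:main} tends to zero as $g$ grows. We do not know whether Ramanujan graphs of fixed degree can have $N^{\mathrm o(1)}$ distinct eigenvalues. Nor do we know whether the exponent $2$ in (ii) can be lowered for expanders.

\subsection{Localization of Eigenvectors}

The eigenvectors of the same graphs are very far from satisfying \eqref{e:deloc}.

\begin{theorem}[Localization]\label{t:loc}
Let $\cG_h$ be the graphs of Theorem \ref{t:main}. There is a constant $\fC$, depending only on $d$ and $g$, such that the following hold for all $h$ and all $0<\varepsilon<1$.
\begin{enumerate}
\item[(i)] The eigenvectors with at most $\fC\varepsilon^{-6}$ nonzero entries span a subspace of dimension at least $(1-\varepsilon)N$.
\item[(ii)] For every vertex $x$ there is a set $\mathbb S_x$ of at most $\fC\varepsilon^{-6}$ vertices such that
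\[
\sup_{t\in\mathbb R}\ \sum_{y\notin\mathbb S_x}\big|(e^{\mathrm itA})_{yx}\big|^2\leq\varepsilon .
\]
\end{enumerate}
\end{theorem}

On these graphs a continuous-time random walk equidistributes in time $\OO(\log N)$. A quantum particle, on the other hand, is found with probability at least $1-\varepsilon$ in one fixed set of bounded size, at any time. No potential is present.

\subsection{Comments on key ideas}

The first step is a Fourier transform along the fibers $V_\sA$ and $V_\sB$. It turns a graph defined by linear maps into a graph on characters. This device goes back to the analysis of Margulis' expanders \cite{Mar} by Gabber and Galil \cite{GG}. In that setting the linear maps are invertible, the graph on characters is as complicated as the original one, and one only gets a bound on its norm.

Our maps have kernels, as do the shifts that define a de Bruijn graph. A character then cannot cross an edge unless it vanishes on the kernel. The graph on characters therefore falls into pieces. For de Bruijn graphs the pieces are paths \cite{DT}, and for lamplighter graphs they are percolation clusters \cite{LNW}. Paths come in few shapes, but long paths are almost invariant, which destroys the spectral gap. Subtrees of a regular tree have uniformly small norm, but they come in too many shapes.

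The new point is a choice of linear maps for which every piece is a \emph{ball} in the $(q+1)$-regular tree. A character is a word with letters in $\F_q^2$, written in the window $[0,h]$. Crossing an edge splits the word into two tracks and shifts them in opposite directions. Among the $q+1$ ways of doing so, exactly one pulls the left end of the word inward, and exactly one pulls the right end inward. The positions of the two ends are therefore Busemann functions on a tree. The words that fit in the window form an intersection of two horoballs, which is a ball of radius at most $h$. In algebraic terms, the tree is the Bruhat--Tits tree \cite{Ser} of $\F_q(t)$, seen at the two places $t=0$ and $t=\infty$, but we will not need this description. A ball of radius $r$ is spherically symmetric, so the balls with $r\leq h$ have only $\OO(h^2)$ eigenvalues altogether. All of them have norm less than $2\sqrt q$.

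To reach every degree, we first factor $M_i$ into two maps with one-dimensional kernels, which gives a $(q+1)$-regular graph. We then substitute a fixed graph for the edges. Such substitutions act on the spectrum through a rational function, as in \cite{SA,KS}.

\subsection{Some notations}

Graphs are written in calligraphic letters. The eigenvalues of a graph, possibly with edge weights, are those of its unnormalized adjacency matrix. We write $\cT_r$ for the ball of radius $r$ around a vertex of the $(q+1)$-regular tree. The letters $\fc,\fC$ denote positive constants which may depend on $q,d,g$, but never on $h$. We fix a nontrivial additive character $\psi$ of $\F_q$. The dual of a vector space $V$ is $V^*$, and we identify $W^*$, $V_\sA^*$, $V_\sB^*$ with $W$, $V_\sA$, $V_\sB$ by the dot product. The graph $\cB$ is $(q+1)$-regular and has no $4$-cycles. Its eigenvalues are $\pm(q+1)$, which are simple, and $\pm\sqrt q$, each of multiplicity $n-1$. The facts about Schur complements that we use are collected in Appendix \ref{a:schur}.

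\section{Linear Graphs}

In Section \ref{s:dual} we describe the Fourier transform of a graph built from linear maps. In Section \ref{s:words} we specialize to the shift graph, and embed the result in an infinite regular graph of words.

\subsection{The dual graph}\label{s:dual}

\begin{definition}[Linear graph]
Let $\cY$ be a finite simple graph with oriented edges. Suppose that each vertex $y$ carries a finite-dimensional $\F_q$-vector space $V_y$, and that each edge $e:y\to y'$ carries a linear surjection $M_e:V_y\to V_{y'}$.

The associated \emph{linear graph} has vertices $(y,v)$ with $v\in V_y$. For each edge $e:y\to y'$, the vertex $(y,v)$ is joined to $(y',M_ev)$.

Its \emph{dual graph} has vertices $(y,\chi)$ with $\chi\in V_y^*$. For each edge $e:y\to y'$, the vertex $(y',\chi)$ is joined to $(y,\chi\circ M_e)$ by an edge of weight $|\ker M_e|^{1/2}$.
\end{definition}

\begin{proposition}\label{p:fourier}
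Let $\phi_{y,\chi}$ be the function which equals $|V_y|^{-1/2}\psi(\chi(v))$ at $(y,v)$ and vanishes on the other fibers. In the orthonormal basis $\{\phi_{y,\chi}\}$, the adjacency matrix of a linear graph is the weighted adjacency matrix of its dual graph.
\end{proposition}

\begin{proof}
For an edge $e:y\to y'$, the block of the adjacency matrix from $\ell^2(V_{y'})$ to $\ell^2(V_y)$ is $f\mapsto f\circ M_e$. It sends $\phi_{y',\chi}$ to $(|V_y|/|V_{y'}|)^{1/2}\phi_{y,\chi\circ M_e}$. The opposite block is its adjoint.
\end{proof}

\subsection{The graph of words}\label{s:words}

Let $P_i$ be the transpose of $\pi_i$, and let $Q_i=1-P_i$. Then $P_i$ is the projection with image $L_{i+1}^\perp$ and kernel $L_i^\perp$. Hence
\begin{equation}\label{e:lines}
\text{each line of $W$ equals $\im P_i$ for exactly one $i$, and equals $\ker P_i$ for exactly one $i$.}
\end{equation}

An \emph{$\sA$-word} is a finitely supported sequence in $W$ indexed by $\Z+1/2$. A \emph{$\sB$-word} is one indexed by $\Z$. The spaces $V_\sA^*$ and $V_\sB^*$ consist of the words supported in $[0,h]$. Define a linear bijection $J_i$ from $\sA$-words to $\sB$-words by
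\begin{equation}\label{e:Ji}
(J_i\chi)_k=P_i\chi_{k+1/2}+Q_i\chi_{k-1/2},\qquad
(J_i^{-1}\xi)_k=P_i\xi_{k-1/2}+Q_i\xi_{k+1/2}.
\end{equation}
By \eqref{e:Mi} we have $\chi\circ M_i=J_i\chi$ for $\chi\in V_\sA^*$. Since $J_i$ is injective, $M_i$ is surjective. Its kernel is
\begin{equation}\label{e:kernel}
\ker M_i=\{v\in V_\sB:\ v_0\in L_{i+1},\ v_h\in L_i,\ v_k=0\text{ for }0<k<h\}.
\end{equation}
So $\cX$ is a linear graph over $\cB$, with edges oriented from $\sB$ to $\sA$. All edges of its dual graph $\widehat\cX$ have weight $q$.

\begin{definition}[Graph of words]
The vertices of $\cU$ are the pairs $(a,\chi)$, with $a\in\sA$ and $\chi$ a nonzero $\sA$-word, and the pairs $(b,\xi)$, with $b\in\sB$ and $\xi$ a nonzero $\sB$-word. For each edge $ab$ of $\cB$, of color $i$, the vertex $(a,\chi)$ is joined to $(b,J_i\chi)$.
\end{definition}

The graph $\cU$ is a $(q+1)$-regular covering of $\cB$. The dual graph $\widehat\cX$ is the disjoint union of two parts. One is the copy of $\cB$ formed by the zero words. The other is the subgraph of $\cU$ induced on the words supported in $[0,h]$.

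\section{Spectrum of the Shift Graph}

The following proposition is the basis of all our results. In Section \ref{s:exact} we deduce Theorem \ref{t:exact} and Corollary \ref{c:strong} from it. It is proved in Section \ref{s:balls}.

\begin{proposition}[Decomposition into balls]\label{p:balls}
The dual graph $\widehat\cX$ is the disjoint union of one copy of $\cB$ and, for each $0\leq r\leq h$, of $n\,c_{h-r}$ copies of $\cT_r$.
\end{proposition}

\subsection{Proofs of Theorem \ref{t:exact} and Corollary \ref{c:strong}}\label{s:exact}

\begin{proof}[Proof of Theorem \ref{t:exact}]
By Propositions \ref{p:fourier} and \ref{p:balls}, the matrix $A/q$ is unitarily equivalent to the direct sum of $A(\cB)$ and of $n\,c_{h-r}$ copies of $A(\cT_r)$ for each $r$. By Lemma \ref{l:ball}, the characteristic polynomial of $\cT_r$ is $\Xi_r$, and its zeros lie in $(-2\sqrt q,2\sqrt q)$. This gives \eqref{e:charpoly} and the location of the eigenvalues. The polynomials $U_r$ and $U_{r+1}-U_{r-1}$ with $0\leq r\leq h$ have total degree $\sum_{r=0}^h(2r+1)=(h+1)^2$, which gives the count.
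\end{proof}

\begin{proof}[Proof of Corollary \ref{c:strong}]
We first check that $\cX$ has no $4$-cycles. Suppose that $(b,v)$ and $(b',v')$ have two distinct common neighbors. These lie over distinct vertices $a,a'$ of $\cB$, because $(b,v)$ has only one neighbor in each adjacent fiber. Since $\cB$ has no $4$-cycles, $b=b'$. Then $v-v'\in\ker M_i\cap\ker M_j$ for two distinct colors $i,j$, and \eqref{e:kernel} gives $v=v'$.

Now join two distinct vertices of $\sB\times V_\sB$ if they have a common neighbor in $\cX$. The resulting graph is simple and $d$-regular. Its adjacency matrix is the restriction of $A(\cX)^2-(q+1)$ to $\sB\times V_\sB$. By Theorem \ref{t:exact} it has $\OO(h^2)$ distinct eigenvalues, and all of them except the simple eigenvalue $d$ lie in $[-(q+1),4q^3)$. Finally, $q^4\leq d$.
\end{proof}

\subsection{Proof of Proposition \ref{p:balls}}\label{s:balls}

For a vertex $x=(y,\chi)$ of $\cU$, let $\ell_-$ and $\ell_+$ be the smallest and largest indices at which $\chi$ is nonzero. Define two integer-valued \emph{heights}
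\[
\beta_-(x)=h-2\ell_-,\qquad \beta_+(x)=2\ell_+-h .
\]
Since $\ell_+\geq\ell_-$ and $\ell_++\ell_-\in\Z$, they satisfy
\begin{equation}\label{e:heights}
\beta_-+\beta_+\geq0,\qquad \beta_--\beta_+\in2\Z .
\end{equation}
The word $\chi$ is supported in $[0,h]$ if and only if $\max\{\beta_-(x),\beta_+(x)\}\leq h$.

\begin{lemma}\label{l:heights}
Each of $\beta_-$ and $\beta_+$ changes by $\pm1$ along every edge of $\cU$. At every vertex $(y,\chi)$, each of them decreases along exactly one edge. The color $i$ of that edge is determined as follows:
\[
\begin{array}{c|cc}
&\beta_-\text{ decreases}&\beta_+\text{ decreases}\\ \hline
y\in\sA&\chi_{\ell_-}\in\ker P_i&\chi_{\ell_+}\in\im P_i\\
y\in\sB&\chi_{\ell_-}\in\im P_i&\chi_{\ell_+}\in\ker P_i
\end{array}
\]
\end{lemma}

\begin{proof}
Let $y\in\sA$. By \eqref{e:Ji}, the word $J_i\chi$ vanishes to the left of $\ell_--1/2$, and its letter at $\ell_--1/2$ is $P_i\chi_{\ell_-}$. If this letter is nonzero, $\beta_-$ increases by $1$. If it is zero, then
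\[
Q_i(J_i\chi)_{\ell_-+1/2}=Q_i\chi_{\ell_-}=\chi_{\ell_-}\neq0,
\]
so $\beta_-$ decreases by exactly $1$. By \eqref{e:lines}, the second case occurs for exactly one $i$. The other three entries follow in the same way. Passing from the left end to the right end exchanges the roles of $P_i$ and $Q_i$, and so does passing from $J_i$ to $J_i^{-1}$.
\end{proof}

Lemma \ref{l:heights} has two immediate consequences. First, $\cU$ is a forest, because a vertex that maximizes $\beta_-$ on a cycle would have two decreasing edges. Second,
\begin{equation}\label{e:monotone}
\text{once a height increases along a non-backtracking path, it increases at every later step.}
\end{equation}
Indeed, after an increasing step, the only decreasing edge is the one just used.

Call a vertex $o$ of $\cU$ a \emph{center of width $w$} if $\beta_-(o)=\beta_+(o)=w$ and the two heights decrease along different edges at $o$. By \eqref{e:heights}, $w\geq0$.

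\begin{lemma}\label{l:center}
Each component of $\cU$ contains exactly one center $o$. If $o$ has width $w$, then every $x$ in this component satisfies
\begin{equation}\label{e:cone}
\max\{\beta_-(x),\beta_+(x)\}=w+\operatorname{dist}(o,x).
\end{equation}
\end{lemma}

\begin{proof}
The function $\max\{\beta_-,\beta_+\}$ takes nonnegative integer values, so it attains its minimum on the component at some vertex $o$. Suppose that the two heights differ at $o$. By \eqref{e:heights} they differ by at least $2$, so the step that decreases the larger one decreases the maximum. Hence the heights are equal at $o$. If they decreased along the same edge, the maximum would again decrease. So $o$ is a center.

Now let $o$ be any center, and let $x$ be at distance $k\geq1$ from it. The first step from $o$ toward $x$ increases at least one of the heights. By \eqref{e:monotone}, that height equals $w+k$ at $x$. The other is at most $w+k$. This proves \eqref{e:cone}, which also shows that the center is unique.
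\end{proof}

\begin{proof}[Proof of Proposition \ref{p:balls}]
Consider a component of $\cU$ whose center has width $w$. By \eqref{e:cone}, it misses $\widehat\cX$ if $w>h$. If $w\leq h$, it meets $\widehat\cX$ in the ball of radius $h-w$ around the center. So it remains to show that there are $n\,c_w$ centers of width $w$.

The condition $\beta_-=\beta_+=w$ means $\ell_\pm=(h\pm w)/2$. The parity of $h-w$ determines the side of $\cB$, and there are $n$ choices of $y$ on that side.

If $w=0$, the word has a single nonzero letter. This letter cannot lie in both $\ker P_i$ and $\im P_i$, so the two decreasing edges are different. This gives $q^2-1=c_0$ words.

If $w\geq1$, there are $q^2-1$ choices for $\chi_{\ell_-}$, and this letter determines the edge along which $\beta_-$ decreases. By Lemma \ref{l:heights}, the letter $\chi_{\ell_+}$ must then avoid one line, which leaves $q^2-q$ choices. The $w-1$ letters in between are arbitrary. This gives $(q^2-1)(q^2-q)q^{2w-2}=c_w$ words.
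\end{proof}

Since $c_w\leq q^{2w+2}$ and $\cT_r$ has at most $3q^r$ vertices, we also obtain, for every $R\geq0$,
\begin{equation}\label{e:tail}
\#\{\text{vertices of $\widehat\cX$ in balls of radius greater than }R\}\leq\fC q^{2h-R}.
\end{equation}

\section{Regular Graphs of Any Degree and Girth}

In Section \ref{s:regular} we turn $\cX$ into a $(q+1)$-regular graph. In Section \ref{s:subst} we adjust its degree and girth, and prove Theorem \ref{t:main}.

\subsection{Graphs of degree $q+1$}\label{s:regular}

Let $K_i=\{v\in V_\sB: v_0\in L_{i+1},\ v_k=0\text{ for }k>0\}$. This is a line in the plane $\ker M_i$. Replace each edge $e=ab$ of $\cB$, of color $i$, by an oriented path $b\to e'\to e''\to a$ carrying the spaces and maps
\begin{equation}\label{e:factor}
V_\sB\longrightarrow V_\sB/K_i\xrightarrow{\ M_i\ }V_\sA\xrightarrow{\ \mathrm{id}\ }V_\sA .
\end{equation}
Let $\cX^\circ=\cX^\circ_{q,h}$ be the resulting linear graph. The first two maps in \eqref{e:factor} are $q$-to-one, so each vertex over $e'$ or $e''$ has $q$ neighbors on one side and one on the other. Each vertex over $a$ or $b$ has one neighbor for each color. Hence $\cX^\circ$ is simple and $(q+1)$-regular. Its number of vertices is $n\big(q^2+1+(q+1)^2\big)q^{2h}$.

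\begin{proposition}\label{p:regular}
The graphs $\cX^\circ_{q,h}$ satisfy (i), (ii) and (iii) of Theorem \ref{t:main} with $d=q+1$. For $q=2$ they satisfy $\lambda_2<2.99$.
\end{proposition}

We first identify the dual graph. Suppose that $\cG$ is a bipartite graph with sides labeled $\sA$ and $\sB$. Let $\operatorname{Sub}(\cG)$ be obtained by replacing each edge by a path of three edges, with weights $\sqrt q,\sqrt q,1$ as read from the $\sB$ side. We always label $\cT_r$ so that the vertices at distance $r$ from the center are on the $\sB$ side.

For $r\geq1$, choose one of the $q+1$ branches of $\operatorname{Sub}(\cT_r)$ at the center. Attach $q$ pendant edges of weight $\sqrt q$ to each leaf in that branch, and call the result $\cT_r^\circ$. Let $\cT_0^\circ$ consist of the center and one pendant edge of weight $\sqrt q$.

\begin{lemma}\label{l:dualreg}
The dual graph of $\cX^\circ$ is the disjoint union of $\operatorname{Sub}(\cB)$ and, for each $0\leq r\leq h$, of $n\,c_{h-r}$ copies of $\cT_r^\circ$.
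\end{lemma}

\begin{proof}
The dual of $V_\sB/K_i$ is $\{\xi\in V_\sB^*:Q_i\xi_0=0\}$. By \eqref{e:Ji}, the condition $Q_i\xi_0=0$ says that $J_i^{-1}\xi$ vanishes at all negative indices. So each edge of $\widehat\cX$ is replaced by a path with weights $\sqrt q,\sqrt q,1$. The only other vertices are pendant ones. There is one pendant vertex, attached with weight $\sqrt q$, for each edge of $\cU$ that leads from a vertex of $\widehat\cX$ to a vertex $x\notin\widehat\cX$ with $\beta_-(x)\leq h$. Edges leaving $\widehat\cX$ always start on the $\sB$ side, since $J_iV_\sA^*\subset V_\sB^*$.

Consider a ball of $\widehat\cX$ with center $o$ and radius $r$, so that $\beta_-(o)=h-r$. Let $x$ be at distance $r+1$ from $o$. If the first step from $o$ toward $x$ decreases $\beta_-$, then $\beta_-(x)\leq h-1$. Otherwise $\beta_-(x)=h+1$, by \eqref{e:monotone}. So all edges leaving the ball in one branch give pendant vertices, and no others do.
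\end{proof}

\begin{proof}[Proof of Proposition \ref{p:regular}]
We begin with (ii) and (iii). Let $\Lambda_R$ be the set of all eigenvalues of $\cT_0^\circ,\dots,\cT_R^\circ$. Root each of these trees at its center, and consider the pivots $p_x$ of Lemma \ref{l:pivot}. Every element of $\Lambda_R$ is a zero of some pivot.

If $x$ is not a root, the subtree below $x$ is spherically symmetric and has height $j\leq3R$. Read from the leaves of $\operatorname{Sub}(\cT_r)$ upward, the weights and branching numbers follow a pattern that does not depend on $r$. So this subtree is determined by $j$ and by whether it contains pendant vertices. Thus for each $j$ at most two rational functions occur as $p_x$, and each has degree at most $j+1$. Each of the $R+1$ root pivots has degree at most $1+2(3R+1)$. It follows that
\[
|\Lambda_R|\leq\fC(R+1)^2 .
\]
The graph $\operatorname{Sub}(\cB)$ does not depend on $h$. Taking $R=h$ therefore proves (ii). By Lemma \ref{l:dualreg} and \eqref{e:tail}, at most $\fC q^{-R}N$ eigenvalues lie outside the union of $\Lambda_R$ and the spectrum of $\operatorname{Sub}(\cB)$. This proves (iii).

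For (i), put
\[
\Theta(\lambda)=\lambda^2(\lambda^2-q^2-2q)(\lambda^2-2q-1).
\]
We have $\Theta(q+1)=q^2(q+1)^2>4q^3$. So we can fix $0<\lambda<q+1$ with $\lambda^2>q^2+2q$ and $\Theta(\lambda)>4q^3$. For $q=2$ we may take $\lambda=2.99$, since $\Theta(2.99)>33$.

Let $\cG$ be a finite bipartite graph with degrees at most $q+1$, and let $S$ be its $\sB\times\sA$ adjacency matrix. In $\lambda-A(\operatorname{Sub}(\cG))$, the two interior vertices of each subdivided edge form the positive definite block
$\left(\begin{smallmatrix}\lambda&-\sqrt q\\-\sqrt q&\lambda\end{smallmatrix}\right)$.
The Schur complement of these blocks is bounded below by
\begin{equation}\label{e:schurgap}
\frac1{\lambda^2-q}
\begin{pmatrix}\lambda(\lambda^2-q^2-2q)&-qS\\-qS^{\mathsf T}&\lambda(\lambda^2-2q-1)\end{pmatrix},
\end{equation}
with equality if $\cG$ is $(q+1)$-regular. The number of nonpositive eigenvalues of \eqref{e:schurgap} is the number of singular values $\mu$ of $S$ with $q^2\mu^2\geq\Theta(\lambda)$. Any such $\mu$ exceeds $2\sqrt q$.

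By Lemma \ref{l:schur}, $\operatorname{Sub}(\cB)$ therefore has at most one eigenvalue in $[\lambda,\infty)$. The subdivision of a ball, with either labeling of its sides, has none, by Lemma \ref{l:ball}. Since $\cT_r^\circ$ is an induced subgraph of the subdivision of a ball of radius $r+1$, it has none either. Lemma \ref{l:dualreg} now gives $\lambda_2(\cX^\circ)<\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:subst}

Take $q=2$ if $d$ is odd and $q=3$ if $d$ is even. Put $k=q+1$, so that $d-k$ is even and nonnegative.

The free product of $d$ groups of order two, with generators $s_1,\dots,s_d$, is residually finite. So it has a finite quotient whose Cayley graph is simple, $d$-regular and of girth greater than $g$. Let $\cK$ be this Cayley graph with the edge between $u=1$ and $u'=s_1$ removed. The removed edge lies on a cycle traced by the powers of $s_1s_2$, so $\cK$ is connected. Moreover $\operatorname{dist}_\cK(u,u')\geq g$, and left multiplication by $s_1$ is an automorphism of $\cK$ that exchanges $u$ and $u'$.

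We obtain $\cG_h$ from $\cX^\circ_{q,h}$ by two operations.
\begin{itemize}
\item Each edge $xx'$ is replaced by a copy of $\cK$, together with the edges $xu$ and $x'u'$.
\item Each vertex $x$ receives $(d-k)/2$ further copies of $\cK$, each attached by the edges $xu$ and $xu'$.
\end{itemize}
The graph $\cG_h$ is simple and $d$-regular, and has $1+d|\cK|/2$ times as many vertices as $\cX^\circ$. Every cycle either stays inside one copy of $\cK$ or crosses some copy from $u$ to $u'$. So the girth is at least $g$. Neighbors are computed in linear time from \eqref{e:Mi} and \eqref{e:kernel}.

Let $G(z)=(z-A(\cK))^{-1}$. By symmetry, $G_{uu}=G_{u'u'}$. The Schur complement of all the copies of $\cK$ in $z-A(\cG_h)$ is
\begin{equation}\label{e:subst}
z-d\,G_{uu}(z)-G_{uu'}(z)\big(d-k+A(\cX^\circ)\big).
\end{equation}
By Lemma \ref{l:schur}, the eigenvalues of $\cG_h$ outside the spectrum of $\cK$ are, with multiplicity, zeros of the rational functions
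\[
z-d\,G_{uu}(z)-(d-k+\mu)\,G_{uu'}(z),
\]
where $\mu$ runs over the eigenvalues of $\cX^\circ$. Each of these functions behaves like $z$ at infinity and has at most $|\cK|+1$ zeros. So (ii) and (iii) follow from Proposition \ref{p:regular}.

It remains to prove (i). The graph $\cK$ is connected and not regular, so $\|A(\cK)\|<d$. For $z>\|A(\cK)\|$, the matrix $z-A(\cK)$ is positive definite and $G_{uu'}(z)>0$. In this range \eqref{e:subst} equals $G_{uu'}(z)\big(\varphi(z)-A(\cX^\circ)\big)$, where
\[
\varphi(z)=\frac{z-d\,G_{uu}(z)}{G_{uu'}(z)}-(d-k).
\]
From $(d-A(\cK))\mathbf 1=\delta_u+\delta_{u'}$ we get $G_{uu}(d)+G_{uu'}(d)=1$, and hence $\varphi(d)=k$. By continuity and Proposition \ref{p:regular}, there is $z\in(\|A(\cK)\|,d)$, independent of $h$, with $\varphi(z)>\lambda_2(\cX^\circ)$. By Lemma \ref{l:schur}, $\cG_h$ has at most one eigenvalue in $[z,\infty)$. This proves (i) with $\fc=d-z$. \qed

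\section{Proof of Theorem \ref{t:loc}: Localization}

Each Fourier mode $\phi_{y,\chi}$ is spread over an entire fiber. Localized eigenvectors arise because the shape of a small ball depends only on the letters near the two ends of the window. The remaining letters can then be summed over. We carry this out for a class of graphs which contains $\cX$, $\cX^\circ$ and $\cG_h$.

\begin{definition}\label{d:sub}
A linear graph over $\cY$ is \emph{subordinate} to $\cX$ if there is a map $\pr$ from the vertices of $\cY$ to those of $\cB$ with the following properties.
\begin{itemize}
\item Each $V_y^*$ is a subspace of $V_{\pr(y)}^*$ which contains all words supported in the open interval $(0,h)$. Here $V_{\pr(y)}$ is $V_\sA$ or $V_\sB$, according to the side of $\pr(y)$.
\item For each edge $e:y\to y'$, one of two cases holds. Either $\pr(y)=\pr(y')$ and $\chi\circ M_e=\chi$, or $\pr(y)\in\sB$ and $\pr(y')\in\sA$ are joined by an edge of some color $i$, and $\chi\circ M_e=J_i\chi$.
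\end{itemize}
\end{definition}

The graph $\cX^\circ$ is subordinate to $\cX$, with $\pr(e')=b$ and $\pr(e'')=a$ in \eqref{e:factor}. So is $\cG_h$. To see this, perform the two operations of Section \ref{s:subst} on the base of $\cX^\circ$. Suppose that a copy of $\cK$ is attached to $y$, or replaces an edge $e:y\to y'$. Give each of its vertices the space $V_y$ and the image $\pr(y)$. All new edges carry the identity map, except that the edge $u'\to y'$ carries $M_e$. The resulting base $\cY$ does not depend on $h$.

For a subordinate graph, the map $(y,\chi)\mapsto(\pr(y),\chi)$ sends adjacent vertices of the dual graph to equal or adjacent vertices of $\widehat\cX$. So in the Fourier basis, $A$ is block diagonal, with one block for each component of $\widehat\cX$. Let $\Pi_R$ be the orthogonal projection onto the blocks which correspond to balls of radius at most $R$. It commutes with $A$.

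\begin{proposition}\label{p:loc}
Consider a graph subordinate to $\cX$, a vertex $x$ of it, and an integer $0\leq R\leq h$. Then
\begin{equation}\label{e:mass}
\|(1-\Pi_R)\delta_x\|^2\leq\fC q^{-R}.
\end{equation}
Moreover, there is a set $\mathbb S_x$ of at most $\fC q^{6R}$ vertices which contains the support of $f(A)\Pi_R\delta_x$ for every function $f$. The constant $\fC$ depends only on $q$ and the size of $\cY$.
\end{proposition}

\begin{proof}
Write $x=(y,v)$, so that $\delta_x=|V_y|^{-1/2}\sum_\chi\psi(-\chi(v))\phi_{y,\chi}$. The left side of \eqref{e:mass} is then the proportion of $\chi\in V_y^*$ for which either $\chi=0$ or $(\pr(y),\chi)$ lies in a ball of radius greater than $R$. Since $|V_y|\geq q^{2h-2}$, the bound \eqref{e:mass} follows from \eqref{e:tail}.

Let $\gamma$ be a non-backtracking path in $\cB$ which starts at $\pr(y)$. Write $|\gamma|$ for its length, $\gamma^+$ for its endpoint, and $T_\gamma$ for the composition of the maps $J_i^{\pm1}$ along it. If $\chi\neq0$, then $\gamma\mapsto(\gamma^+,T_\gamma\chi)$ is a bijection onto the component of $(\pr(y),\chi)$ in the forest $\cU$. Hence the block of $A$ which contains $\phi_{y,\chi}$ is indexed by the set
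\[
\mathsf I(\chi)=\{(\gamma,y'):\ \pr(y')=\gamma^+,\ T_\gamma\chi\in V_{y'}^*\}.
\]
By Definition \ref{d:sub}, the matrix entry between two elements of $\mathsf I(\chi)$ depends only on these two elements, and not on $\chi$.

Let $Z\subset V_y^*$ be the space of words supported in $[R+1,h-R-1]$. Then $|Z|\geq q^{2(h-2R-2)}$. Each map $J_i^{\pm1}$ extends the support of a word by at most $1/2$ on each side. So $T_\gamma\zeta$ is supported in $(0,h)$ whenever $\zeta\in Z$ and $|\gamma|\leq2R+1$. For such $\gamma$, replacing $\chi$ by $\chi+\zeta$ does not affect whether $T_\gamma\chi$ is supported in $[0,h]$. Nor does it affect whether $T_\gamma\chi$ belongs to $V_{y'}^*$.

Suppose that $(\pr(y),\chi)$ lies in a ball of radius at most $R$. Then no word $T_\gamma\chi$ with $|\gamma|=2R+1$ is supported in $[0,h]$. The same is therefore true for $\chi+\zeta$. In particular $\chi+\zeta\neq0$, and its ball is traced out by the same set of paths. So the two balls have the same radius, and $\mathsf I(\chi+\zeta)=\mathsf I(\chi)$. It follows that
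\[
f(A)\Pi_R\,\phi_{y,\chi}=\sum_{|\gamma|\leq2R}\ \sum_{y':\,\pr(y')=\gamma^+}F_{\gamma,y'}(\chi)\,\phi_{y',T_\gamma\chi},
\]
where $F_{\gamma,y'}$ is constant on the cosets of $Z$, and vanishes unless $T_\gamma\chi\in V_{y'}^*$. Hence
\[
\big(f(A)\Pi_R\delta_x\big)(y',v')
=\frac{1}{\sqrt{|V_y||V_{y'}|}}\sum_\gamma\sum_\chi F_{\gamma,y'}(\chi)\,\psi\big((T_\gamma\chi)(v')-\chi(v)\big).
\]
Sum over each coset of $Z$ separately. The contribution of $\gamma$ vanishes unless
\begin{equation}\label{e:support}
(T_\gamma\zeta)(v')=\zeta(v)\qquad\text{for all }\zeta\in Z .
\end{equation}
Since $T_\gamma$ is injective, \eqref{e:support} has $|V_{y'}|/|Z|\leq q^{4R+6}$ solutions $v'$. There are at most $3q^{2R}$ paths $\gamma$, and a bounded number of vertices $y'$. Let $\mathbb S_x$ be the set of all $(y',v')$ which solve \eqref{e:support} for some such $\gamma$. This set does not depend on $f$, and it has at most $\fC q^{6R}$ elements.
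\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Let $R\geq0$ be the smallest integer for which the right side of \eqref{e:mass} is at most $\varepsilon$. Then $q^{6R}\leq\fC\varepsilon^{-6}$. If $R>h$, then $N\leq\fC\varepsilon^{-6}$ and there is nothing to prove. Otherwise we apply Proposition \ref{p:loc}.

Take $f$ to be the indicator function of an eigenvalue. Then $f(A)\Pi_R\delta_x$ is either zero or an eigenvector supported in $\mathbb S_x$. As $x$ and the eigenvalue vary, these vectors span the range of $\Pi_R$. Its dimension is $\sum_x\|\Pi_R\delta_x\|^2\geq(1-\varepsilon)N$. This proves (i).

Now take $f(\lambda)=e^{\mathrm it\lambda}$. Outside $\mathbb S_x$, the vector $e^{\mathrm itA}\delta_x$ agrees with $e^{\mathrm itA}(1-\Pi_R)\delta_x$, whose squared norm is at most $\varepsilon$. This proves (ii).
\end{proof}

\appendix

\section{Schur Complements and Trees}\label{a:schur}

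This appendix records the standard linear algebra used above.

\subsection{Schur complement formula}

\begin{lemma}\label{l:schur}
Let $H=\left(\begin{smallmatrix}H_1&B^{\mathsf T}\\B&D\end{smallmatrix}\right)$ be real symmetric with $D$ invertible, and let $H/D=H_1-B^{\mathsf T}D^{-1}B$. Then $\det H=\det D\,\det(H/D)$. If $D$ is positive definite, then $H$ and $H/D$ have the same number of nonpositive eigenvalues.
\end{lemma}

\begin{proof}
Block elimination shows that $H$ is congruent to $(H/D)\oplus D$ by a matrix of determinant one.
\end{proof}

\subsection{Pivots on a tree}

The degree of a nonzero rational function is the larger of the degrees of its numerator and denominator in lowest terms. It bounds the number of zeros, it is subadditive under sums, and it is unchanged by taking the reciprocal.

\begin{lemma}\label{l:pivot}
On a finite rooted tree with edge weights $a_{xy}>0$, define the \emph{pivots} from the leaves upward by
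\[
p_x(z)=z-\sum_{y\text{ child of }x}\frac{a_{xy}^2}{p_y(z)} .
\]
Then $\det(z-A)=\prod_xp_x(z)$. The degree of $p_x$ is at most one plus the sum of the degrees of the distinct pivots among the children of $x$. In particular, $\deg p_x\leq j+1$ if the subtree below $x$ is spherically symmetric of height $j$.
\end{lemma}

\begin{proof}
For large real $z$, apply Lemma \ref{l:schur} repeatedly, removing one leaf at a time. For the degree bound, collect equal pivots in the sum.
\end{proof}

\begin{lemma}\label{l:ball}
The characteristic polynomial of $\cT_r$ is the polynomial $\Xi_r$ of \eqref{e:Xi}. Its zeros lie in $(-2\sqrt q,2\sqrt q)$.
\end{lemma}

\begin{proof}
For $1\leq k\leq r$, there are $(q+1)q^{r-k}$ vertices at distance $r-k+1$ from the center. By induction on $k$, each of them has pivot $U_k/U_{k-1}$. The center has pivot
\[
z-(q+1)\frac{U_{r-1}}{U_r}=\frac{U_{r+1}-U_{r-1}}{U_r}.
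\]
The product of all the pivots is \eqref{e:Xi}.

If $z\geq2\sqrt q$, induction gives $U_k/U_{k-1}\geq\sqrt q$. The pivot of the center is then at least $2\sqrt q-(q+1)/\sqrt q>0$. So there are no eigenvalues in $[2\sqrt q,\infty)$. The spectrum is symmetric about zero because $\cT_r$ is bipartite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} N.~Alon, S.~Ganguly and N.~Srivastava. High-girth near-Ramanujan graphs with localized eigenvectors. \emph{Israel J. Math.} 246 (2021).

\bibitem{AL} N.~Anantharaman and E.~Le Masson. Quantum ergodicity on large regular graphs. \emph{Duke Math. J.} 164 (2015).

\bibitem{BDKM} S.~Bang, A.~Dubickas, J.~H.~Koolen and V.~Moulton. There are only finitely many distance-regular graphs of fixed valency greater than two. \emph{Adv. Math.} 269 (2015).

\bibitem{BW} L.~Bartholdi and W.~Woess. Spectral computations on lamplighter groups and Diestel--Leader graphs. \emph{J. Fourier Anal. Appl.} 11 (2005).

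\bibitem{BHY} R.~Bauerschmidt, J.~Huang and H.-T.~Yau. Local Kesten--McKay law for random regular graphs. \emph{Comm. Math. Phys.} 369 (2019).

\bibitem{BL} S.~Brooks and E.~Lindenstrauss. Non-localization of eigenfunctions on large regular graphs. \emph{Israel J. Math.} 193 (2013).

\bibitem{CLL} S.~M.~Cioab\u a, F.~Lazebnik and W.~Li. On the spectrum of Wenger graphs. \emph{J. Combin. Theory Ser. B} 107 (2014).

\bibitem{DT} C.~Delorme and J.-P.~Tillich. The spectrum of de Bruijn and Kautz graphs. \emph{European J. Combin.} 19 (1998).

\bibitem{DS} W.~Dicks and T.~Schick. The spectral measure of certain elements of the complex group ring of a wreath product. \emph{Geom. Dedicata} 93 (2002).

\bibitem{DP} I.~Dumitriu and S.~Pal. Sparse regular random graphs: spectral density and eigenvectors. \emph{Ann. Probab.} 40 (2012).

\bibitem{FL} K.~Feng and W.-C.~W.~Li. Spectra of hypergraphs and applications. \emph{J. Number Theory} 60 (1996).

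\bibitem{GG} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.} 22 (1981).

\bibitem{Gap} \emph{Gap sets for the spectra of regular graphs and expanders}. Preprint, arXiv:2612.17153, 2026.

\bibitem{Gei} L.~Geisinger. Convergence of the density of states and delocalization of eigenvectors on random regular graphs. \emph{J. Spectr. Theory} 5 (2015).

\bibitem{GLN} R.~Grigorchuk, P.-H.~Leemann and T.~Nagnibeda. Lamplighter groups, de Bruijn graphs, spider-web graphs and their spectra. arXiv:1502.06722.

\bibitem{GZ} R.~Grigorchuk and A.~\.Zuk. The lamplighter group as a group generated by a 2-state automaton, and its spectrum. \emph{Geom. Dedicata} 87 (2001).

\bibitem{HHW} Y.~He, J.~Huang and X.~Wang. Bulk universality of random regular graphs. arXiv:2610.08127.

\bibitem{HMY} J.~Huang, T.~McKenzie and H.-T.~Yau. Ramanujan property and edge universality of random regular graphs. arXiv:2412.20263.

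\bibitem{HY} J.~Huang and H.-T.~Yau. Spectrum of random $d$-regular graphs up to the edge. \emph{Comm. Pure Appl. Math.} 77 (2024). arXiv:2102.00963.

\bibitem{KS} A.~J.~Koll\'ar and P.~Sarnak. Gap sets for the spectra of cubic graphs. \emph{Comm. Amer. Math. Soc.} 1 (2021).

\bibitem{LNW} F.~Lehner, M.~Neuhauser and W.~Woess. On the spectrum of lamplighter groups and percolation clusters. \emph{Math. Ann.} 342 (2008).

\bibitem{Mar} G.~A.~Margulis. Explicit constructions of expanders. \emph{Problemy Peredachi Informatsii} 9 (1973).

\bibitem{McK} B.~D.~McKay. The expected eigenvalue distribution of a large regular graph. \emph{Linear Algebra Appl.} 40 (1981).

\bibitem{OAI} OpenAI. GOE bulk universality for fixed-degree random regular graphs. Preprint, github.com/openai/math, 2026.

\bibitem{SA} J.~H.~Schenker and M.~Aizenman. The creation of spectral gaps by graph decoration. \emph{Lett. Math. Phys.} 53 (2000).

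\bibitem{Ser} J.-P.~Serre. \emph{Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
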